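\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tx}{\tilde x}
\newcommand{\tA}{\tilde A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Generic well-posedness of scattering by unbounded rough surfaces and layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study three problems of time harmonic scattering without absorption, in two and three dimensions:
\newline i) scattering by a sound hard rough surface, the graph of a bounded Lipschitz function, in a homogeneous medium;
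\newline ii) scattering by an inhomogeneous layer above a sound soft or sound hard rough surface, which need not be a graph;
\newline iii) scattering by an inhomogeneous layer between two homogeneous half-spaces.

Each problem can be ill-posed because of guided waves. For ii) and iii) the known results at arbitrary frequency exclude these waves by monotonicity conditions, and for i) no such condition is available. We prove that, for every compact interval of positive wavenumbers, the configurations for which the standard variational problem is well-posed throughout the interval form an open and dense set: of surfaces in i), and of bounded real refractive indices in ii) and iii). No monotonicity, periodicity, stationarity or smallness is assumed. In particular a generic configuration is well-posed at every frequency.
\end{abstract}

\section{Introduction}

\subsection{Preamble}

A loudspeaker sounds a pure tone above hard, uneven ground of unlimited extent. Does the usual model predict exactly one sound field with finite energy near the ground? Not always. Periodic corrugations can guide a wave that travels along the ground for ever without radiating, and a wave can graze ground that is perfectly flat. A dielectric layer can guide waves in the same way.

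The theory of rough surface scattering has dealt with this by assuming either absorption or a sign condition, for instance that the refractive index varies monotonically with height. Lossless structures met in practice rarely satisfy such a condition. We show that well-posedness is nevertheless the rule. Any structure, however many waves it guides, can be made well-posed by an arbitrarily small lossless change, after which it stays well-posed under all sufficiently small further changes.

\subsection{Literature review}

Chandler-Wilde and Monk \cite{CM} proved well-posedness, in two and three dimensions and at all frequencies, for sound soft surfaces such that the domain contains the vertical ray above each of its points. Our starting point is the thesis of Baden-Riess \cite{BR}, which carries their variational method over to layers, impedance surfaces and the transmission problem; see also \cite{CMT,BR2}. At arbitrary frequency it requires restrictions on the vertical variation of the index for lossless layers, and a uniformly absorbing boundary for impedance surfaces. The sound hard surface is the excluded limit of the latter case.

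Later work includes weighted spaces \cite{CE}, further penetrable layers and interfaces \cite{LR,WY}, and layers over a sound hard bottom under non-trapping conditions on the medium \cite{HLQZ}. In the lossless case all these results rest on a Rellich identity, and hence on a sign condition. We know of no earlier result giving a positive inf-sup constant for problem i), or for a dense set of indices in problems ii) and iii).

Some restriction is necessary, since periodic layers and periodic sound hard surfaces support guided waves \cite{BS,LM}. For periodic structures and their local perturbations one can retain these waves and add a radiation condition for them \cite{KL,HK,HKZ}. Their persistence under periodic perturbations has also been studied \cite{YL}. Those methods depend on periodicity. For lattice models, Jak\v si\'c and Last \cite{JL} showed that random surface potentials give purely absolutely continuous spectrum in the bulk band. This is related to Corollary \ref{cor} below, but it does not give a bounded solution operator.

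Our perturbation acts as a grating coupler, which turns guided waves into radiation. The difficulty is that it must do so for all guided waves, uniformly in position, on a background about which nothing is known. A first perturbation makes the waves that are nearly guided depend on few parameters per unit area. A second, random, perturbation makes the absence of radiation a much larger number of independent conditions. We borrow several ideas: spectral averaging from Wegner \cite{We}, conjugation by weights from Combes and Thomas \cite{CT}, Runge approximation by duality from Lax \cite{La}, and the comparison of a net with a small ball probability from the theory of rectangular random matrices \cite{RV}. The local lemma of Erd\H os and Lov\'asz \cite{EL} then gives a single perturbation that works everywhere.

\section{The boundary value problems and variational formulation}

Let $n\in\{2,3\}$ and $d=n-1$. We write $x=(\tx,x_n)$, $U_H=\{x_n>H\}$ and $\Gamma_H=\{x_n=H\}$, and we fix a compact interval $K\subset(0,\infty)$. The index $q$ is real and bounded, and equals $1$ in $U_0$. Given $F\in L^2(D)$ supported in a horizontal strip, we seek $u$, belonging to $H^1$ in every such strip, with
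\[
\Delta u+k^2qu=F\quad\text{in }D,
\]
and satisfying the upward propagating radiation condition of \cite{CM}. The particular heights in the following list are normalizations.

\medskip\noindent{\sc Problem} i). $D=\{x_n>f(\tx)\}$ with $f$ bounded and Lipschitz, $q\equiv1$, and the normal derivative of $u$ vanishes on $\partial D$. We translate so that $\sup f<-3/2$.

\smallskip\noindent{\sc Problem} ii). $D=\Phi(U_{-2})$, where $\Phi$ is a bi-Lipschitz homeomorphism of $\R^n$ equal to the identity on $U_{-1}$. Either $u$ or its normal derivative vanishes on $\partial D$.

\smallskip\noindent{\sc Problem} iii). $D=\R^n$, $q$ is a constant $q_->0$ below $\Gamma_{-2}$, and $u$ also satisfies the downward radiation condition.

\medskip
In i) we also have $D=\Phi(U_{-2})$, with a map $\Phi$ as in ii) which is \emph{vertical}, meaning that it does not change $\tx$. In iii) we let $\Phi$ be the identity. Put $S=\Phi(\R^d\times(-2,0))$. Let $\Sigma=\Gamma_0$ in i) and ii), let $\Sigma=\Gamma_0\cup\Gamma_{-2}$ in iii), and let $\gamma$ be the trace on $\Sigma$. Let $V=H^1(S)$, or the subspace of functions vanishing on $\partial D$ in the sound soft case.

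The Dirichlet to Neumann map $T$ is the Fourier multiplier on $\Sigma$ with symbol $\sqrt{|\xi|^2-k^2}$ for $|\xi|>k$ and $-\mathrm i\sqrt{k^2-|\xi|^2}$ for $|\xi|\le k$. Here and below, $k$ is replaced by $k\sqrt{q_-}$ in multipliers acting on $\Gamma_{-2}$. Define the symmetric bilinear forms
\[
a(u,v)=\int_S(\nabla u\cdot\nabla v-k^2quv)\,dx,\qquad b(u,v)=a(u,v)+\ip{T\gamma u}{\gamma v},
\]
and define $B:V\to V^*$ by $Bu=b(u,\cdot)$. For $F$ supported in $S$, each boundary value problem is equivalent to the equation $Bu=-F$; see \cite{CM} and \cite[Sections 2.2, 3.2, 4.2]{BR}. As in those works, the problem is \emph{well-posed at $k$} if $B$ is an isomorphism. By symmetry this is equivalent to the inf-sup condition $\|v\|\le C\|Bv\|$.

\begin{remark}\label{height}
Well-posedness does not depend on the position of $\Sigma$. Suppose that $\Gamma_0$ is replaced by $\Gamma_H$ with $H>0$. On the functions that vanish below $\Gamma_0$ the new form is that of a flat sound soft surface, which is well-posed \cite{CM}. The Schur complement of this block is the original form.
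\end{remark}

Our main results are the following. We write $BUC^1$ for the Banach space of functions on $\R^d$ that are bounded and have a bounded, uniformly continuous gradient.

\begin{theorem}\label{hard}
Let $\mathcal X$ be either $BUC^1$ or, for some $M>0$, the set of bounded functions on $\R^d$ with Lipschitz constant at most $M$, with the uniform metric. The set of $f\in\mathcal X$ for which problem {\rm i)} is well-posed at every $k\in K$ is open and dense in $\mathcal X$.
\end{theorem}

\begin{theorem}\label{layer}
Consider problem {\rm ii)}, with any $D$ and either boundary condition, or problem {\rm iii)}. The set of $q\in L^\infty(S;\R)$ for which the problem is well-posed at every $k\in K$ is open and dense. Moreover, for any $q$, any integer $\mu\ge0$ and any $\varepsilon>0$, this set contains $q+q'$ for some smooth $q'$ with $\|q'\|_{C^\mu}<\varepsilon$.
\end{theorem}

Since $B$ depends continuously on $k$, the inf-sup constant of each of these configurations is bounded below on $K$.

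\begin{corollary}\label{cor}
In each of the above spaces there is a dense $G_\delta$ set on which the problem is well-posed at every $k>0$. For $f$ in this set, the resolvent of the Neumann Laplacian in $D$, restricted to any horizontal strip, has norm limits at every point of $(0,\infty)$, and the spectrum is purely absolutely continuous.
\end{corollary}

\begin{remark}
Exceptional configurations exist. For the flat sound hard plane and any $k$, the functions $v=e^{\mathrm ikx_1}\varphi(\tx/r)$ with $\varphi\in C_0^\infty$ satisfy $\|Bv\|/\|v\|\to0$ as $r\to\infty$. Also, some constants below come from compactness arguments, so our bounds, unlike those of \cite{BR}, are not explicit.
\end{remark}

\section{Preliminary lemmas}

We call $(\Phi,q)$ a \emph{structure}. Its \emph{size} is the largest of $\|q\|_\infty$ and the Lipschitz constants of $\Phi^{\pm1}$. The structures occurring in the proof of either theorem have size bounded in terms of the initial one. Constants may depend on this bound, on $q_-$ and on $K$, and they are uniform in $k\in K$.

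Using $\Phi$ we identify $S$ with $\R^d\times(-2,0)$, so that $V$ and its norm do not depend on the structure. We write $\|\cdot\|$ for the norms of $V$, $V^*$, $L^2(\Sigma)$ and $\ell^2$. A \emph{box} $Q$ is the part of this flat strip over a cube with integer vertices. We put
\[
\|v\|_Q=\|v\|_{H^1(Q)},\qquad |v|_Q^2=\|v\|_{L^2(Q)}^2+\|\gamma v\|^2_{L^2(\Sigma\cap\overline Q)}.
\]
Let $V_0=\ker\gamma$. We say that $z$ is a \emph{solution in $Q$ with source $F$} if $z$ is the restriction to $Q$ of an element of $V$ and $a(z,y)=\int Fy$ for all $y\in V_0$ vanishing outside $Q$. The source is zero unless one is mentioned. We put $Z=\{z\in V:a(z,y)=0\text{ for all }y\in V_0\}$. Functions are real unless the operator $B$ is applied to them.

We use two classical facts.
\begin{itemize}
\item[(UC)] If $\Delta z+cz=0$ in a connected open set, with $c\in L^\infty$, and $z$ vanishes on a set of positive measure, then $z=0$ \cite{JK,FG}.
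\item[(R)] Weak solutions of uniformly elliptic equations in divergence form with bounded coefficients satisfy local H\"older estimates, also with an $L^2$ source since $n\le3$ \cite[Chapter 8]{GT}. Without a source they satisfy local $W^{1,2+c}$ estimates for some $c>0$ \cite{Me}. By even reflection in the flat strip, both hold up to a sound hard boundary.
\end{itemize}

\subsection{Reduction to a real problem}

Let $T_r$ be the multiplier with symbol $(|\xi|^2-k^2)_+^{1/2}$, and let $Av=a(v,\cdot)+\ip{T_r\gamma v}{\gamma\,\cdot}$. This operator is real and symmetric, and since $T_r\ge0$,
\begin{equation}\label{garding}
\|v\|\le C(\|Av\|+\|v\|_{L^2}).
\end{equation}
Let $R$ be a multiplier on $\Gamma_0$ whose symbol is even, of Gevrey class $2$, takes values in $[0,1]$, equals $1$ near $0$, and vanishes for $|\xi|\ge\frac12\min K$. We write $R\gamma v$ for $R$ applied to the trace on $\Gamma_0$. It measures part of the radiated field.

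\begin{lemma}\label{reduce}
If $\|v\|\le C(\|Av\|+\|R\gamma v\|)$ for all real $v\in V$, then the problem is well-posed at $k$.
\end{lemma}
\begin{proof}
The hypothesis extends to complex $v$. Taking the imaginary part of $b(v,\bar v)$ gives
\[
\|R\gamma v\|^2+\|(T-T_r)\gamma v\|^2\le C\|Bv\|\|v\|.
\]
Hence $\|v\|\le C\|Bv\|+C(\|Bv\|\|v\|)^{1/2}$, and the inf-sup condition follows.
\end{proof}

The kernel of $T_r$ decays slowly because its symbol is singular at $|\xi|=k$. We remove the singularity by restricting the test functions. Fix an even function $\chi$ of Gevrey class $2$ with $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For small $\sigma>0$ let $X$ be the multiplier with symbol $\chi((|\xi|-k)/\sigma)$. Let $\psi(x_n)$ be smooth, equal to $1$ near $\Gamma_0$ and vanishing for $x_n\le-\frac14$. Define
\[
Py=\psi\,X\gamma y,\qquad (\tA v)(y)=(Av)(y-Py).
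\]
In iii), $Py$ has a second, analogous term at $\Gamma_{-2}$, as do the formulas derived from it. The norm of $P$ is bounded independently of $\sigma$, so $\|\tA v\|\le C\|Av\|$. Integration by parts gives
\begin{equation}\label{diff}
(Av-\tA v)(y)=\ip{X(T_r\gamma v+F_1-\Delta_{\tx}F_2)}{\gamma y},
\end{equation}
where $F_1=-\int(\psi''+k^2q\psi)v\,dx_n$ and $F_2=\int\psi v\,dx_n$.

A \emph{$\tau$-weight} is a positive function $g(\tx)$ such that
\[
|\log g(\tx)-\log g(\tilde y)|\le\tau\min(|\tx-\tilde y|,|\tx-\tilde y|^{1/2}).
\]
The next lemma is proved in the appendix.

\begin{lemma}\label{comm}
{\rm(a)} Fix $\sigma$. If $\tau$ is small, $g$ is a $\tau$-weight and $\mathcal T$ is one of $\tA$, $\partial_k\tA$ and $R\gamma$, then $\|g\mathcal Tg^{-1}-\mathcal T\|\le C_\sigma\tau$.

{\rm(b)} If $|\varphi(\tx)|\le1$ and $\varphi$ has Lipschitz constant $\lambda$, then the commutators of $\varphi$ with $A$ and with $T_r:H^{1/2}\to H^{-1/2}$ have norm $o(1)$ as $\lambda\to0$, uniformly in $\varphi$, $k$ and the structure.
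\end{lemma}

\begin{lemma}\label{correct}
For every $v\in V$ there is $z\in Z$ with $\|v-z\|\le C\|a(v,\cdot)\|_{V_0^*}$. This last norm is at most each of $\|Av\|$, $\|\tA v\|$ and $\|Bv\|$.
\end{lemma}
\begin{proof}
We claim that for each $\eta>0$ there is $C$ such that, for all unit boxes $Q$ and all $y\in V_0$,
\[
\|y\|_{L^2(Q)}\le\eta\|y\|_Q+C\sup\{a(y,\varphi):\varphi\in V,\ \|\varphi\|\le1,\ \varphi=0\text{ outside }Q\}.
\]
Otherwise, after horizontal translations, there is a sequence of structures, wavenumbers and functions with $\|y\|_Q=1$ and $\|y\|_{L^2(Q)}\ge\eta$, along which the supremum tends to zero. On a subsequence the maps $\Phi$ converge locally uniformly, the functions $k^2q$ converge weak-$*$, and the functions $y$ converge weakly in $H^1(Q)$ and strongly in $|\cdot|_Q$. In the physical variables the limit is a non-zero solution of $\Delta y+k^2qy=0$ in the connected set $\Phi(Q)$. Its Cauchy data vanish on the top face, so its extension by zero across that face is a solution. This contradicts (UC).

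Squaring the claim, summing over $Q$ and using \eqref{garding} gives $\|y\|\le C\|a(y,\cdot)\|_{V^*}$ for $y\in V_0$. By duality there is $c\in V$ with $a(c,\cdot)=a(v,\cdot)$ on $V_0$ and $\|c\|\le C\|a(v,\cdot)\|_{V_0^*}$. Take $z=v-c$. The last assertion holds because the three functionals agree with $a(v,\cdot)$ on $V_0$.
\end{proof}

\begin{lemma}\label{move}
In problem {\rm i)}, let $\mathcal T$ be $B$ or $\tA$, let $w$ be a bounded operator on $V$, and suppose that
\[
\|v\|\le\Lambda(\|\mathcal Tv\|+\|wv\|),\qquad v\in V,
\]
for the surface $f$. If $f'$ has Lipschitz constant at most $M$ and $\varepsilon=\|f-f'\|_\infty$ is small enough, then the same estimate holds for $f'$, with a suitable vertical map $\Phi'$ and a constant $\Lambda'$. The bound on $\varepsilon$, the size of $\Phi'$ and $\Lambda'$ depend only on $\Lambda$, $\|w\|$, $M$ and the size of $\Phi$.
\end{lemma}
\begin{proof}
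Compose $\Phi$ with the vertical map that moves $x\in D$ by $(f'-f)(\tx)\bigl(1-(x_n-f(\tx))/(2\varepsilon)\bigr)_+$, extended below $\partial D$ by vertical translation. Its bi-Lipschitz constants are bounded independently of $\varepsilon$. The coefficients of $a$ and of the new form $a'$ differ only in a layer of thickness $C\varepsilon$. By (R) and H\"older's inequality, there is $c>0$ such that
\[
\|(\mathcal T-\mathcal T')z\|=\|(a-a')(z,\cdot)\|\le C\varepsilon^c\|z\|
\]
for $z$ in the space $Z'$ of the new structure. The estimate therefore holds on $Z'$ for small $\varepsilon$, and Lemma \ref{correct} extends it to $V$.
\end{proof}

\subsection{The perturbations}

Fix $r_*>0$. A \emph{patch} is a cube of side $r_*$ whose concentric double lies in, or in i) lies over, a unit box. In ii) and iii) it is $n$-dimensional, and its double lies in $-1<x_n<-\frac12$. In i) it is $d$-dimensional, and $f$ is affine over its double. Divide a patch into $N$ congruent cubes. In ii) and iii) their centres are called \emph{probes}.

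In i) we fix a small angle $\vartheta>0$ and dig a pit in each of the $N$ cubes. That is, we replace $f$ there by the minimum of $f$ and the function whose graph is a circular cone of half-angle $\frac\pi2-\vartheta$. The cone opens upwards, its axis is normal to the flat piece, and its apex lies a small depth below the centre. If the depth is small then $f$ is unchanged near the boundary of the cube, and $\nabla f$ changes by $O(\vartheta)$. The \emph{probes} are the apexes. In every case we call the $N$ probes an \emph{array}.

Fix $\zeta\in C_0^\infty(B(0,1))$ with $\zeta\ge0$ and $\zeta(0)>0$. The \emph{perturbation at the probe $p$, of radius $\rho$ and amplitude $\omega\in[0,1]$}, is defined as follows.
\begin{itemize}
\item In ii) and iii), add $\omega\rho^{\mu+1}c_p\zeta((x-p)/\rho)$ to $q$, where $c_p\int\zeta=1$.
\item In i), where we set $\mu=0$, move each point $x$ vertically by $-\omega\rho^2c_p\zeta((x-p)/\rho)$. Here $c_p>0$ is chosen so that $-c_p\partial_n\zeta$ has integral $1$ over the solid cone with its apex moved to the origin.
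\end{itemize}
Several perturbations are combined by addition. We always take the sum of the radii at each probe to be small, in a way that may depend on the array. Then $q$ changes little in $C^\mu$, or $f$ changes little in $W^{1,\infty}$. In i), if $\Xi$ is the total displacement, the perturbed form written on the unperturbed domain is
\begin{equation}\label{pull}
a(u,v)=\int\mathbf a(\nabla\Xi)\nabla u\cdot\nabla v-k^2(1+\partial_n\Xi)uv,
\end{equation}
where $\mathbf a$ is a smooth matrix function with $\mathbf a(0)=I$. Balls about probes always refer to the unperturbed domain.

The pits force the gradient of a solution to vanish at the probes. As a result a change of shape acts, to leading order, like a change of index.

\begin{lemma}\label{probe}
There is $\alpha>0$, depending only on $\vartheta$ and the size, with the following property. Let $u$ and $z$ be solutions in a box $Q$, possibly for different amplitudes, and let $p\in\overline Q$ be a probe. Then, for small $\rho$,
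\begin{gather}
|z(p)|+\rho^{-\alpha}\sup_{B(p,\rho)}|z-z(p)|\le C\|z\|_Q,\label{holder}\\
\bigl|\partial_\omega a(u,z)+k^2\rho^{n+\mu+1}u(p)z(p)\bigr|\le C\rho^{n+\mu+1+\alpha}\|u\|_Q\|z\|_Q.\label{deriv}
\end{gather}
Here $\partial_\omega$ is the derivative with respect to the amplitude of a perturbation of radius $\rho$ at $p$, taken at any values of the amplitudes. The constant $C$ may depend on the array, but not on the radii.
\end{lemma}
\begin{proof}
The bound \eqref{holder} follows from (R), and it gives \eqref{deriv} at once in ii) and iii). In i), \eqref{pull} shows that the same argument handles the term in $uz$. The derivative of $\mathbf a(\nabla\Xi)$ is $O(\rho)$ and is supported in $B(p,\rho)$. So the remaining term is controlled by the estimate
\begin{equation}\label{morrey}
\int_{B(p,\rho)\cap D}|\nabla z|^2\le C\rho^{n+\alpha}\|z\|_Q^2,
\end{equation}
which is proved in the appendix.
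\end{proof}

\begin{lemma}\label{sample}
Given $\ell$ and $\eta>0$ there are $N_*$ and $C_*$ with the following property. Suppose that a box $Q$ of side $\ell$ carries an array of $N\ge N_*$ probes. In {\rm i)}, suppose also that the pits and perturbations keep the surface within $1/N$ of the flat piece. If $z$ is a solution in $Q$ with source $F$, and $\mathcal P$ consists of at least a third of the probes, then
\[
|z|_Q\le\eta\|z\|_Q+C_*\Bigl(\max_{p\in\mathcal P}|z(p)|+\|F\|_{L^2(Q)}\Bigr).
\]
\end{lemma}
\begin{proof}
Otherwise there is a sequence with $N\to\infty$, $\|z\|_Q=1$ and $|z|_Q\ge\eta$, along which the expression in brackets tends to zero. Pass to a limit as in Lemma \ref{correct}. The limit $z$ is a non-zero solution of $\Delta z+k^2qz=0$ in $\Phi(Q)$. By (R) the sequence is equicontinuous near the patch. The small cubes belonging to $\mathcal P$ fill at least a third of the patch. Hence, for every $t>0$, the set where $|z|\le t$ fills at least a third of the patch, and so does the zero set of $z$.

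In ii) and iii) this contradicts (UC). In i) the weak formulation passes to the limit, because the surfaces converge uniformly with bounded Lipschitz constants. Thus $z$ has zero normal derivative on the flat piece, and by reflection it is real analytic across that piece. It vanishes on a subset of the piece of positive $d$-dimensional measure, hence on the whole piece. So its Cauchy data vanish there, which again contradicts (UC).
\end{proof}

\section{Analysis of the variational problem: a first perturbation}

In this section we arrange that a function $v$ for which $Av$ is small is determined by few parameters per unit area. We suppose that every unit box has two patches with disjoint doubles, which in i) is a hypothesis on $f$. Only the first patch is used here. When the strip is divided into a grid of boxes $Q_j$, $j\in\mathbb Z^d$, we write $\|v\|_j$ and $|v|_j$ for the norms on $Q_j$.

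\begin{lemma}\label{first}
Let $\nu>0$. One can place an array in every unit box, and make one perturbation of arbitrarily small radius at each probe, so that the following holds for some $\Lambda$ and $\ell_1$. For each $k\in K$ there are linear maps $w_j:V\to\R^m$ with $m\le\nu\ell_1^d$, one for each box of the grid of side $\ell_1$, such that
\[
|w_j(v)|\le\Lambda|v|_j,\qquad \|v\|\le\Lambda(\|Av\|+\|w(v)\|),\qquad v\in V,
\]
where $w=(w_j)$.
\end{lemma}
\begin{proof}
By Lemma \ref{sample} with $\ell=1$, and by \eqref{garding}, we can choose the number $N_0$ of probes per unit box so that $\|z\|\le C(\|Az\|+\|(z(p))_p\|)$ for all $z\in Z$. Let $\rho$ be the common radius of the perturbations, and let $\pi v$ be the sequence of the means of $v$ over the balls $B(p,\rho)$. For small $\rho$, \eqref{holder} and Lemma \ref{correct} give
\begin{equation}\label{pi}
\|v\|\le C_\rho\|Av\|+C_1\|\pi v\|,\qquad v\in V,
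\end{equation}
for all amplitudes, with $C_1$ independent of $\rho$.

\smallskip\noindent\emph{Different amplitudes give nearly orthogonal functions.}
Fix an integer $J\ge4N_0/\nu$. For $1\le t\le J$ let $A_t$ be the operator for which all amplitudes equal $t/J$. Suppose that $s\ne t$ and
\begin{equation}\label{near}
\|A_sv_s\|\le\delta\|\pi v_s\|,\qquad\|A_tv_t\|\le\delta\|\pi v_t\|.
\end{equation}
For small $\delta$, \eqref{pi} gives $\|v_t\|\le2C_1\|\pi v_t\|$, and likewise for $v_s$. Let $z_s$ and $z_t$ be the solutions given by Lemma \ref{correct}. By symmetry of the operators,
\[
|((A_t-A_s)z_s)(z_t)|\le C\delta\|\pi v_s\|\|\pi v_t\|.
\]
On the other hand, integrating \eqref{deriv} shows that
\[
((A_t-A_s)z_s)(z_t)=-\frac{t-s}{J}k^2\rho^{n+\mu+1}\Bigl(\sum_pz_s(p)z_t(p)+O(\rho^\alpha)\|z_s\|\|z_t\|\Bigr).
\]
Together with \eqref{holder} this gives $|\ip{\pi v_s}{\pi v_t}|\le(C\rho^\alpha+C_{\rho,J}\delta)\|\pi v_s\|\|\pi v_t\|$. We choose $\rho$, and then $\delta$, so that the factor in brackets is at most $1/(2J)$.

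\smallskip\noindent\emph{Counting in one box.}
Let $Q$ be a box of side $\ell_0$, and let $V_Q$ consist of the elements of $V$ vanishing outside $Q$. On $\pi V_Q=\R^{N_0\ell_0^d}$ consider the quadratic form
\[
y\mapsto\min\{\|A_tv\|^2:v\in V_Q,\ \pi v=y\}.
\]
The minimum is attained, by \eqref{pi}. Let $E_{Q,t}$ be the spectral projection of this form for $[0,\delta^2]$. Every vector in its range is $\pi v_t$ for some $v_t$ as in \eqref{near}. If $y_t$ lies in the range of $E_{Q,t}$ for each $t$, near orthogonality therefore gives $\|\sum y_t\|^2\ge\frac12\sum\|y_t\|^2$. Hence
\begin{equation}\label{rank}
\sum_{t=1}^J\operatorname{rank}E_{Q,t}\le N_0\ell_0^d.
\end{equation}
Also, by \eqref{pi}, with $\Lambda_0=C_\rho+C_1/\delta$,
\begin{equation}\label{onebox}
\|v\|\le\Lambda_0\|A_tv\|+C_1\|E_{Q,t}\pi v\|,\qquad v\in V_Q.
\end{equation}

\smallskip\noindent\emph{Assembling the boxes.}
Give the probes in each box $Q$ of the grid of side $\ell_0$ an amplitude $t(Q)/J$, and let $A$ be the resulting operator. Then $A=A_{t(Q)}$ on $V_Q$. Let $\varphi_Q=\min(1,\lambda\operatorname{dist}(\tx,\R^d\setminus Q))$ and $\varphi_*=1-\sum\varphi_Q$. Applying Lemma \ref{comm}(b) to $\sum\pm\varphi_Q$ and averaging over the signs gives
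\[
\sum_Q\|A(\varphi_Qv)\|^2+\|A(\varphi_*v)\|^2\le C\|Av\|^2+o(1)\|v\|^2\qquad(\lambda\to0).
\]
Apply \eqref{onebox} to each $\varphi_Qv$ and \eqref{pi} to $\varphi_*v$. For $\lambda$ small in terms of $\Lambda_0$ we obtain the required estimate, with $w(v)$ made up of the vectors $E_{Q,t(Q)}\pi(\varphi_Qv)$ and $\pi(\varphi_*v)$. These functionals are bounded in $L^2$ on their boxes. The entries of $\pi(\varphi_*v)$ that are not identically zero number at most $CN_0\ell_0^{d-1}/\lambda$ in each $Q$. We choose $\ell_0$ so that this is at most $\nu\ell_0^d/2$.

It remains to choose $t(Q)$. The constant just obtained does not depend on this choice or on $k$, and $A$ is uniformly continuous in $k$. So it suffices to treat the wavenumbers in a finite set $K_0$, and to double the constant. Take $\ell_1$ to be a multiple of $\ell_0$ with $n_1=(\ell_1/\ell_0)^d>J^2|K_0|$. In a box of side $\ell_1$, choose the $n_1$ values $t(Q)$ independently and uniformly. For fixed $k$, \eqref{rank} and Chebyshev's inequality show that $\sum_Q\operatorname{rank}E_{Q,t(Q)}$ exceeds $2N_0\ell_1^d/J$ with probability at most $J^2/n_1$. Some choice therefore makes this sum at most $\nu\ell_1^d/2$ for all $k\in K_0$. We make such a choice in every box of side $\ell_1$.
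\end{proof}

\begin{lemma}\label{shell}
For the structure of Lemma \ref{first} there are $\sigma>0$ and $\Lambda$ such that the following holds for every sufficiently large multiple $\ell$ of $\ell_1$. For each $k\in K$ there are linear maps $w_j:V\to\R^m$ with $m\le2\nu\ell^d$, one for each box of the grid of side $\ell$, such that
\begin{equation}\label{apriori}
|w_j(v)|\le\Lambda|v|_j,\qquad\|v\|\le\Lambda(\|\tA v\|+\|w(v)\|),\qquad v\in V.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{diff}, $\|Av-\tA v\|\le C\sum\|XF\|$, with $C$ independent of $\sigma$. Here $F$ runs over $\gamma v$, $F_1$ and $F_2$ on each plane of $\Sigma$. If $1_j$ is the indicator function of the cube under $Q_j$, then $\|1_jF\|\le C|v|_j$. Since the kernel of $X^2$ is integrable,
\[
\|XF\|^2=\sum_{i,j}\ip{X^21_iF}{1_jF}\le3^d\sum_j\|X1_jF\|^2+o(1)\|F\|^2\qquad(\ell\to\infty).
\]
The square of the Hilbert--Schmidt norm of $X1_j$ is at most $C\sigma\ell^d$. So for any $\theta>0$ there is an orthogonal projection $E_j$, of rank at most $C\sigma\ell^d/\theta^2$, such that
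\[
\|X1_jF\|\le\theta\|1_jF\|+\|E_j1_jF\|.
\]
Choose $\theta$ small in terms of the constant in Lemma \ref{first}, then $\sigma$ small in terms of $\nu\theta^2$, and then $\ell$ large. Adjoin the vectors $E_j1_jF$ to the functionals of Lemma \ref{first}, grouped into boxes of side $\ell$. The remaining terms are at most $\frac12\|v\|$ and can be absorbed.
\end{proof}

\section{Analysis of the variational problem: removal of the guided waves}

We now make a second perturbation, after which the hypothesis of Lemma \ref{reduce} holds for all $k\in K$.

\subsection{Choice of parameters}

With $\alpha$ as in Lemma \ref{probe}, put
\[
\beta=2+2(n+\mu+1)/\alpha,\qquad\beta_1=4\beta+6,\qquad\varkappa=\beta_1^{24}.
\]
For a box $Q_j$ of large side $\ell$, let $\cE_j\subset L^2(\Gamma_0)$ be spanned by as many disjoint lattice translates of a fixed smooth bump as fit in the middle half of its top face. Take the bump wide enough, depending only on $R$, that $\|\nabla e\|$ is small compared with $\|e\|$ for $e\in\bigoplus\cE_j$. Then
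\begin{equation}\label{bumps}
\ip{Re}{e}\ge\tfrac12\|e\|^2,\qquad\|e\|_{H^2}\le C\|e\|,\qquad\dim\cE_j\ge c_0\ell^d,
\end{equation}
with $c_0>0$ depending only on $R$. Apply Lemmas \ref{first} and \ref{shell} with $\nu=c_0/(16\varkappa)$, so that
\begin{equation}\label{slack}
m\le c_0\ell^d/(8\varkappa).
\end{equation}

In each box $Q_j$ of side $\ell$ we place one array of $N$ probes, on an unused patch. From now on, probes are these new ones. In i), Lemma \ref{move} shows that \eqref{apriori} survives the digging of sufficiently shallow pits, with a constant independent of $\ell$ and $N$.

For a large integer $L$ put $I=\lceil3\log L/\log\varkappa\rceil$ and
\[
\delta_i=\exp(-\beta_1^iL^{1/8}),\qquad\rho_i=\delta_i^{2/\alpha},\qquad W_i=\{j\in\mathbb Z^d:|j|_\infty\le(i+1)L\}.
\]
Thus $W_{-1}=\{0\}$, and for large $L$,
\begin{equation}\label{scales}
|W_{I+1}|\le L^3\le\varkappa^I,\qquad\delta_{I+1}\ge\exp(-\beta_1^2L^{1/4}).
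\end{equation}
At each probe $p$ we make perturbations of radii $\rho_0,\dots,\rho_I$. Their amplitudes $\omega=(\omega_{p,i})$ are independent and uniformly distributed in $[0,1]$. The total perturbation tends to zero as $L\to\infty$.

After enlarging $\Lambda$ we may therefore cover $K$ by finitely many relatively open intervals, on each of which \eqref{apriori} holds with one map $w$ for all $\omega$. The constant $\Lambda$ does not depend on $\ell$, $N$ or $L$. The remaining constants are fixed in the order
\[
\eta_1,\quad\ell,\quad\eta,\quad N,\quad\text{the depth of the pits},\quad\tau,\quad L,
\]
where $\eta_1$ is small in terms of $\Lambda$, and $N$ is given by Lemma \ref{sample} for $\ell$ and $\eta$. We write $Y_1\lesssim Y_2$ if $Y_1\le L^CY_2$ with $C$ independent of $L$. Note that $\delta_0$ is smaller than every negative power of $L$.

Let $h=(1+|\tx|)^{-d}$, where $Q_0$ contains the origin. A \emph{witness} for $\omega$ is a triple $(\tilde\omega,k,u)$ such that $\tilde\omega=\omega$ in the boxes of $W_{I+1}$, $k\in K$, and, for the structure $\tilde\omega$ and the wavenumber $k$,
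\begin{equation}\label{witness}
u\in Z,\qquad\|u\|_0>1,\qquad\|hu\|<C_0,\qquad\|h\tA u\|+\|hR\gamma u\|<\delta_{I+1}.
\end{equation}
The constant $C_0$ depends only on $\ell$ and is fixed in Lemma \ref{final}. A box is \emph{rich at level $\delta$} for $u$ if $|u(p)|>\delta$ at more than a third of its probes.

\subsection{Stability and transversality}

For $-1\le i\le I$ let $g=\exp(-\tau[(1+\operatorname{dist}(\tx,W_i))^{1/2}-1])$, where $W_i$ also denotes the union of the corresponding cubes. This is a $\tau$-weight, and it equals $1$ over $W_i$. Multiplication by $g/h$ has norm $\lesssim1$ on $V$, on $V^*$ and on $L^2$.

\begin{lemma}\label{stable}
Fix $\omega$ and $k$. Suppose that $v\in V$ satisfies $\|v\|_j\le C(1+|j|)^d$ for $j\notin W_{i+1}$. Suppose also that, for each $j\in W_{i+1}$, either
\begin{itemize}
\item[{\rm(a)}] $|w_j(v)|\le\lambda$, or
\item[{\rm(b)}] $v$ is a solution in $Q_j$ with a source of $L^2$ norm at most $\lambda$, and $|v(p)|\le\lambda$ for at least a third of the probes of $Q_j$.
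\end{itemize}
Then $\|gv\|\le4\Lambda\|g\tA v\|+L^C(\lambda+\delta_{I+1})$.
\end{lemma}
\begin{proof}
Let $g_j$ be the value of $g$ at the centre of $Q_j$. On $Q_j$ we have $g/g_j=1+O(\tau\ell^{1/2})$. Apply \eqref{apriori} to $gv$ and use Lemma \ref{comm}(a). For small $\tau$ this gives
\[
\|gv\|\le2\Lambda\bigl(\|g\tA v\|+\|(g_jw_j(v))_j\|\bigr).
\]
The boxes outside $W_{i+1}$ contribute at most $e^{-cL^{1/2}}$, which is less than $\delta_{I+1}$ by \eqref{scales}. Those satisfying (a) contribute $\lesssim\lambda$. For those satisfying (b), Lemma \ref{sample} gives $|w_j(v)|\le\Lambda\eta\|v\|_j+2\Lambda C_*\lambda$. Since $g_j\|v\|_j\le C\|gv\|_j$, the terms containing $\eta$ are absorbed once $\Lambda^2\eta$ is small.
\end{proof}

The next lemma finds many directions in which changing the amplitudes produces radiation without changing $w$.

\begin{lemma}\label{trans}
Let $(\tilde\omega,k,u)$ be a witness, let $0\le i\le I$, and let $\cS\subset W_i$ consist of boxes that are rich at level $\delta_i$. For the probes $p$ of these boxes put $G_p=(\partial a/\partial\omega_{p,i})(u,\cdot)$. There is a subspace $\cE\subset\bigoplus_{j\in\cS}\cE_j$ of dimension at least $(c_0\ell^d-m)|\cS|$, and there are linear maps $e\mapsto y\in V$ and $e\mapsto\theta\in\R^{N|\cS|}$ on $\cE$, such that $y$ vanishes outside the boxes of $\cS$ and
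\[
y|_{\Gamma_0}=e,\qquad w(y)=0,\qquad|\theta|\le\delta_i^{-\beta}\|e\|,\qquad\Bigl\|\tA y+\sum_p\theta_pG_p\Bigr\|\le\eta_1\|e\|.
\]
\end{lemma}
\begin{proof}
Let $\varphi_j(\tx)$ be supported over $Q_j$, equal to $1$ over its middle half, bounded by $1$, and have Lipschitz constant $C/\ell$. Fix $j\in\cS$ and a unit vector $e\in\cE_j$. On the restrictions of $V$ to $Q_j$ define
\[
G(z)=a(\psi e,z)+\ip{\varphi_jT_re}{\gamma z}.
\]
Integration by parts and \eqref{bumps} give $|G(z)|\le C|z|_j$.

Let $z$ be a solution in $Q_j$. We have $\|u\|_j\lesssim1$ and $\rho_i^\alpha=\delta_i^2$. So at each probe where $|u(p)|>\delta_i$, \eqref{deriv} gives
\[
|z(p)|\lesssim\delta_i^{1-\beta}|G_p(z)|+\delta_i\|z\|_j.
\]
By Lemma \ref{sample}, for large $L$,
\[
|G(z)|\le C\eta\|z\|_j+L^C\delta_i^{1-\beta}\max_p|G_p(z)|.
\]
By the Hahn--Banach theorem there is $\theta$, supported on the probes of $Q_j$ and with $|\theta|\lesssim\delta_i^{1-\beta}$, such that $G+\sum\theta_pG_p$ has norm at most $C\eta$ on the space of solutions in $Q_j$. The annihilator of that space is the closure of the set of functionals $a(c,\cdot)$ with $c\in V_0$ vanishing outside $Q_j$. So for some such $c$,
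\[
\Bigl|G(z)+a(c,z)+\sum_p\theta_pG_p(z)\Bigr|\le C\eta\|z\|_j\qquad\text{for all }z\in V.
\]
Put $y=\psi e+c$. Do this for an orthonormal basis of each $\cE_j$, $j\in\cS$, and extend linearly. For $e=\sum e_j$ we get $|\theta|\le\delta_i^{-\beta}\|e\|$ and
\[
\Bigl\|Ay+\sum_p\theta_pG_p\Bigr\|\le C\eta\ell^{d/2}\|e\|+C\Bigl\|T_re-\sum_j\varphi_jT_re_j\Bigr\|_{H^{-1/2}}.
\]
The function in the last norm is the average over signs $\epsilon_j$ of $[T_r,\sum\epsilon_j\varphi_j]\sum\epsilon_je_j$. By Lemma \ref{comm}(b) its norm is $o(1)\|e\|$ as $\ell\to\infty$. Each $G_p$ vanishes on the range of $P$, so the same bound holds with $\tA$ in place of $A$, up to a constant factor. It is at most $\eta_1\|e\|$ when $\ell$ is large and then $\eta$ is small. Finally, $w(y)=0$ amounts to at most $m$ linear conditions on each $e_j$, and these define $\cE$.
\end{proof}

\subsection{Witnesses are improbable}

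A \emph{type} consists of the following data:
\begin{itemize}
\item an index $0\le i\le I$;
\item sets $\cS\subset W_i$ and $\cS'\subset W_{i+1}$ with $\emptyset\ne\cS\subset\cS'$ and $|\cS'|\le\varkappa|\cS|$;
\item one of the intervals covering $K$, and a point $k^0$ in it;
\item vectors $w_j^0\in\R^m$ for $j\in\cS'$.
\end{itemize}
A witness is \emph{of this type} if $k$ lies in the interval, $|k-k^0|<\delta_{i+1}$, and:
\begin{itemize}
\item the boxes of $\cS$ are rich at level $\delta_i$;
\item $|w_j(u)-w_j^0|<\delta_{i+1}$ for $j\in\cS'$;
\item in each box of $W_{i+1}\setminus\cS'$, $|u(p)|<2\delta_{i+1}$ for at least two thirds of the probes.
\end{itemize}

The existence of a witness, or of a witness of a given type, depends only on the amplitudes in $W_{I+1}$. It is an open condition on them. Indeed, if they change slightly, Lemma \ref{correct} gives a nearby solution for the new structure, its values at the probes are close to the old ones by (R), and all the inequalities are strict.

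\begin{lemma}\label{onetype}
The probability that $\omega$ has a witness of a given type is at most $\delta_{i+1}^{r/2}$, where $r=(c_0\ell^d-m)|\cS|$.
\end{lemma}
\begin{proof}
Let $t\in[0,1]^{N'}$, where $N'=N|\cS|$, be the vector of the amplitudes $\omega_{p,i}$ at the probes of $\cS$. Fix all other amplitudes in $W_{I+1}$. Divide $[0,1]^{N'}$ into cubes of side $s=1/\lceil\delta_i^{-\beta-1}\rceil$. Let $\cB$ be the set of $t$ in one of these cubes that have a witness of the given type. By Fubini's theorem it suffices to prove that $|\cB|\le\delta_{i+1}^{r/2}s^{N'}$.

Fix $t\in\cB$ and a witness $(\tilde\omega,k,u)$ for it. Below, $\tA$ is the operator of this witness, and $a_{t'}$ is its form with $t$ replaced by $t'$. Let $t',t''\in\cB$ have witnesses with functions $u',u''$, and put $v=u'-u''$.

The three wavenumbers differ by at most $2\delta_{i+1}$. Apart from $t$, the three sets of amplitudes differ only outside $W_{I+1}$, where $g/h\le e^{-cL^{1/2}}$. So \eqref{witness} and Lemma \ref{comm}(a) give
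\begin{equation}\label{compare}
\tA v=(a_t-a_{t'})(v,\cdot)-(a_{t'}-a_{t''})(u'',\cdot)+G,\qquad\|gG\|\lesssim\delta_{i+1}.
\end{equation}
The function $v$ satisfies the hypotheses of Lemma \ref{stable} with $\lambda\lesssim\delta_{i+1}$. Condition (a) holds in the boxes of $\cS'$. In the other boxes of $W_{i+1}$ the amplitudes agree, the only source comes from the differences of the wavenumbers, and $u'$ and $u''$ are both small at a third of the probes. So (b) holds there. The first term on the right of \eqref{compare} has weighted norm at most $Cs\|gv\|$ and can be absorbed. We obtain
\[
\|gv\|\lesssim|t'-t''|+\delta_{i+1}.
\]
The same argument gives $\|g(u''-u)\|\lesssim s$. The form depends smoothly on the amplitudes, with bounded second derivatives. Substituting these bounds in \eqref{compare} therefore gives
\begin{equation}\label{linear}
\Bigl\|g\Bigl(\tA v+\sum_p(t'_p-t''_p)G_p\Bigr)\Bigr\|\lesssim s|t'-t''|+\delta_{i+1},
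\end{equation}
with $G_p$ as in Lemma \ref{trans} for the fixed witness.

Now suppose that $t'-t''=\theta(e)$ for some $e\in\cE$, and let $y=y(e)$. Since $w(y)=0$ and $y$ vanishes outside $\cS$, the function $v-y$ also satisfies the hypotheses of Lemma \ref{stable}. By \eqref{linear} and Lemma \ref{trans}, and because $s\delta_i^{-\beta}\le\delta_i$,
\[
\|g(v-y)\|\le C\Lambda\eta_1\|e\|+L^C(\delta_i\|e\|+\delta_{i+1}).
\]
On the support of $e$ we have $g=1$, and $R\gamma v$ has norm $\lesssim\delta_{i+1}$ there by \eqref{witness}. Hence, by \eqref{bumps} and Lemma \ref{comm}(a),
\[
\tfrac12\|e\|^2\le\ip{R\gamma v}{e}-\ip{R\gamma(v-y)}{e}\le\bigl(L^C\delta_{i+1}+C\|g(v-y)\|\bigr)\|e\|.
\]
The constants multiplying $\Lambda\eta_1$ and $\|g(v-y)\|$ do not depend on $\ell$, $N$ or $L$. With $\eta_1$ small in terms of $\Lambda$ we conclude that $\|e\|\lesssim\delta_{i+1}$.

Taking $t'=t''$ shows that the kernel of $\theta$ is bounded, so $\theta$ is injective. Thus $Y=\theta(\cE)$ has dimension $r'\ge r$. We have also shown that two points of $\cB$ whose difference lies in $Y$ are at distance less than some $\varpi\lesssim\delta_i^{-\beta}\delta_{i+1}$.

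Consider the points of a cubic lattice in $Y$, of spacing $\varpi$, that have length at most $s/N'$. There are at least $(s/(\varpi N'^2))^{r'}$ of them. The translates of $\cB$ by these points are disjoint, and they lie in a cube of side $s(1+2/N')$. Hence
\[
|\cB|\le8s^{N'}\bigl(L^C\delta_i^{-2\beta-1}\delta_{i+1}\bigr)^{r'}\le s^{N'}\delta_{i+1}^{r/2},
\]
because $\delta_{i+1}^{1/2}=\delta_i^{2\beta+3}$.
\end{proof}

\begin{lemma}\label{prob}
For large $L$, the probability that $\omega$ has a witness is at most $\delta_0$.
\end{lemma}
\begin{proof}
Given a witness, let $\cS_i$ be the set of boxes in $W_i$ that are rich at level $\delta_i$, for $0\le i\le I+1$. These sets increase with $i$. If $\cS_0$ were empty, Lemma \ref{stable} with $i=-1$ would give $\|u\|_0\lesssim\delta_0$, contrary to \eqref{witness}. So $\cS_0\ne\emptyset$, and by \eqref{scales} there is $i\le I$ with $|\cS_{i+1}|\le\varkappa|\cS_i|$. The witness is then of a type with $\cS=\cS_i$ and $\cS'=\cS_{i+1}$. Since $|w_j(u)|\lesssim1$, the data $k^0$ and $w_j^0$ can be taken from fixed finite nets.

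Fix $i$ and $|\cS|$. For large $L$ there are at most $\delta_{i+1}^{-|\cS|}$ choices of $(\cS,\cS')$, at most $\delta_{i+1}^{-2}$ choices of the interval and of $k^0$, and at most $\delta_{i+1}^{-2m\varkappa|\cS|}$ choices of the vectors $w_j^0$. By \eqref{slack},
\[
\frac r2-2m\varkappa|\cS|-3|\cS|\ge\Bigl(\frac7{16}-\frac14\Bigr)c_0\ell^d|\cS|-3|\cS|\ge|\cS|
\]
once $c_0\ell^d\ge22$. By Lemma \ref{onetype} the total probability is at most $(I+1)\sum_{j\ge1}\delta_1^{\,j}\le\delta_0$.
\end{proof}

\begin{lemma}\label{final}
For large $L$ there is $\omega$ for which the problem is well-posed at every $k\in K$.
\end{lemma}
\begin{proof}
Define witnesses \emph{centred at $j$} by translating $h$ and the sets $W_i$ from $Q_0$ to $Q_j$, and let $h_j$ be the translate of $h$. All our estimates are uniform in position. So the event that there is a witness centred at $j$ has probability at most $\delta_0$. It is independent of the family of all other such events, with at most $4L^3$ exceptions.

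The local lemma \cite{EL} states that finitely many events can all be avoided if each has probability at most $p$, each is independent of all but at most $\mathcal N$ of the others, and $4p\mathcal N\le1$. It applies here for large $L$. The events are open subsets of a compact product space, so some $\omega$ avoids all of them.

Fix this $\omega$ and $k\in K$. Suppose that $0\ne z\in Z$ and $\|\tA z\|+\|R\gamma z\|\le\varepsilon\|z\|$. Since $\sum_j(h_j^2+|\nabla h_j|^2)$ is bounded,
\[
\sum_j\bigl(\|h_jz\|^2+\varepsilon^{-2}\|h_j\tA z\|^2+\varepsilon^{-2}\|h_jR\gamma z\|^2\bigr)\le C_2^2\sum_j\|z\|_j^2.
\]
For the middle term, represent $\tA z$ by an element of $V$ using the Riesz theorem. For some $j$, the $j$th term on the left is at most the $j$th term on the right. Normalize $z$ so that $\|z\|_j=2$, and take $C_0=3C_2$. If $4C_2\varepsilon<\delta_{I+1}$ then $(\omega,k,z)$ is a witness centred at $j$, which is impossible.

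Hence $\|z\|\le C(\|\tA z\|+\|R\gamma z\|)$ on $Z$. By Lemma \ref{correct} this extends to $V$. Since $\|\tA v\|\le C\|Av\|$, Lemma \ref{reduce} applies.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{layer}]
The operator $B$ depends continuously on $(q,k)$ and $K$ is compact, so the set is open. The perturbations of Lemmas \ref{first} and \ref{final} are smooth and can be made arbitrarily small in $C^\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
Openness in either space follows from Lemma \ref{move} with $\mathcal T=B$ and $w=0$.

For density let $f\in BUC^1$ and $\varepsilon>0$. Using cut-off functions, replace $f$ by its tangent plane over the doubles of two small cubes in each unit cube. If $r_*$ is small, this changes $f$ by less than $\varepsilon/2$ in $W^{1,\infty}$. Take $\vartheta$ small and apply Lemmas \ref{first} and \ref{final}. We obtain $f'$ with $\|f'-f\|_{W^{1,\infty}}<\varepsilon$ for which the problem is well-posed on $K$. A fine mollification of $f'$ is uniformly close to $f'$ and has no larger Lipschitz constant, so it is well-posed on $K$ by Lemma \ref{move}. It lies in $BUC^1$, within $2\varepsilon$ of $f$.

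This also proves density in the second space, because the elements of $BUC^1$ with Lipschitz constant less than $M$ are dense in it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The spaces are complete, so the first statement follows from Baire's theorem with $K=[1/j,j]$, $j\ge2$. Now let $f$ be in the resulting set. The operator $B$ extends, continuously in norm, to $\operatorname{Re}k>0$, $\operatorname{Im}k\ge0$. For $\operatorname{Im}k>0$ and $F\in L^2(S)$, the restriction of $(-\Delta-k^2)^{-1}F$ to $S$ is $B^{-1}F$. This gives the norm limits, on every strip by Remark \ref{height}. The spectral measure of every $F$ supported in a strip is therefore absolutely continuous on $(0,\infty)$. Such $F$ are dense in $L^2(D)$, and $0$ is not an eigenvalue.
\end{proof}

\appendix
\section{Commutator and regularity results}

\begin{proof}[Proof of Lemma \ref{comm}]
(a) For the local form $a$ the bound follows from $|\nabla g|\le\tau g$. The maps $v\mapsto\gamma v,F_1,F_2$ commute with $g$. By \eqref{diff}, it remains to consider the multipliers $T_r(1-X)$, $X$, $X\Delta_{\tx}$ and $R$, and their derivatives in $k$.

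Write $T_r(1-X)=(1-\Delta_{\tx})^{1/2}+T_1$. The symbols of $T_1$, of the other three multipliers, and of the derivatives in $k$, satisfy
\[
|\partial^\iota\mathsf m(\xi)|\le C^{|\iota|+1}(\iota!)^2(1+|\xi|)^{-1-|\iota|}
\]
for all multi-indices $\iota$. Their kernels are therefore locally integrable, and $O(e^{-c|\tx|^{1/2}})$ at infinity. For these multipliers the claim follows from Young's inequality.

For the square root we use the formula \cite[Section 7.12]{LL}
\[
\ip{(1-\Delta_{\tx})^{1/2}F}{G}=\ip FG+\iint\kappa(x-y)(F(x)-F(y))(G(x)-G(y))\,dx\,dy,
\]
where $x,y\in\R^d$ and $0\le\kappa(x)\le C|x|^{-d-1}e^{-|x|/2}$. Put $\varrho=g(x)/g(y)$. Replacing $(F,G)$ by $(gF,G/g)$ changes the right side by
\[
\iint\kappa(x-y)\bigl[(1-\varrho)(F(x)G(y)-F(y)G(x))+(2-\varrho-\varrho^{-1})F(y)G(x)\bigr]dx\,dy.
\]
We have $|1-\varrho^{\pm1}|\le\tau|x-y|e^{\tau|x-y|}$ and $2-\varrho-\varrho^{-1}=(1-\varrho)(1-\varrho^{-1})$. By the Cauchy--Schwarz inequality the change is at most $C\tau\|F\|_{H^{1/2}}\|G\|_{H^{1/2}}$.

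(b) The function $g=2+\varphi$ is a $C\sqrt\lambda$-weight. By the proof of (a), the commutators of $\varphi$ with $a$ and with $T_r(1-X)$ have norm at most $C_\sigma\sqrt\lambda$. Also $\|T_rX\|\le C\sqrt\sigma$. Let $\lambda\to0$, and then $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{morrey}]
Near $p$ the unperturbed domain is a circular cone of half-angle less than $\pi/2$. The first non-zero Neumann eigenvalue of its spherical cross-section exceeds $n-1$. For $n=2$ this is elementary. For $n=3$ it follows from \cite[Theorem 4.3]{Es}: on a compact surface with curvature at least $1$ and convex boundary, this eigenvalue is at least $2$, with equality only for the hemisphere. So non-constant homogeneous harmonic functions in the cone, with zero normal derivative and locally finite energy, have degree at least some $\lambda_1>1$.

Let $\mathcal D_\rho=B(p,\rho)\cap D$ and $E(\rho)=\int_{\mathcal D_\rho}|\nabla z|^2$, and normalize so that $\|z\|_Q=1$. Let $z_0$ be harmonic in $\mathcal D_\rho$, equal to $z$ on the spherical part of the boundary, and have zero normal derivative on the rest. Put $\varepsilon_0=\|\mathbf a(\nabla\Xi)-I\|_\infty$. Test the equations with $z-z_0$, and use Poincar\'e's inequality and the boundedness of $z$. This gives
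\[
\int_{\mathcal D_\rho}|\nabla(z-z_0)|^2\le C\varepsilon_0^2E(\rho)+C\rho^{n+2}.
\]
Separation of variables and the minimizing property of $z_0$ give $\int_{\mathcal D_{t\rho}}|\nabla z_0|^2\le t^{n-2+2\lambda_1}E(\rho)$ for $0<t<1$. Hence
\[
E(t\rho)\le(2t^{n-2+2\lambda_1}+C\varepsilon_0^2)E(\rho)+C\rho^{n+2}.
\]
Take $0<\alpha<\min(2\lambda_1-2,2)$. Choose $t$, and then $\varepsilon_0$, so small that the factor in brackets is at most $\frac12t^{n+\alpha}$. The bound on $\varepsilon_0$ holds when the radii are small. Iteration gives $E(\rho)\le C\rho^{n+\alpha}$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BR} {\sc T. Baden-Riess}, {\em Existence, Uniqueness \& Explicit Bounds for Scattering by Rough Surfaces}, PhD thesis, University of Reading, 2006; arXiv:1904.04011.
\bibitem{BR2} {\sc T. Baden-Riess}, {\em Existence, uniqueness and explicit bounds for acoustic scattering by an infinite Lipschitz boundary with an impedance condition}, Ann. Acad. Sci. Fenn. Math., 45 (2020), 785--810.
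\bibitem{BS} {\sc A.-S. Bonnet-Bendhia and F. Starling}, {\em Guided waves by electromagnetic gratings and non-uniqueness examples for the diffraction problem}, Math. Methods Appl. Sci., 17 (1994), 305--338.
\bibitem{CE} {\sc S. N. Chandler-Wilde and J. Elschner}, {\em Variational approach in weighted Sobolev spaces to scattering by unbounded rough surfaces}, SIAM J. Math. Anal., 42 (2010), 2554--2580.
\bibitem{CM} {\sc S. N. Chandler-Wilde and P. Monk}, {\em Existence, uniqueness, and variational methods for scattering by unbounded rough surfaces}, SIAM J. Math. Anal., 37 (2005), 598--618.
\bibitem{CMT} {\sc S. N. Chandler-Wilde, P. Monk and M. Thomas}, {\em The mathematics of scattering by unbounded, rough, inhomogeneous layers}, J. Comput. Appl. Math., 204 (2007), 549--559.
\bibitem{CT} {\sc J. M. Combes and L. Thomas}, {\em Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys., 34 (1973), 251--270.
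\bibitem{EL} {\sc P. Erd\H os and L. Lov\'asz}, {\em Problems and results on 3-chromatic hypergraphs and some related questions}, in Infinite and Finite Sets, North-Holland, 1975, 609--627.
\bibitem{Es} {\sc J. F. Escobar}, {\em Uniqueness theorems on conformal deformation of metrics, Sobolev inequalities, and an eigenvalue estimate}, Comm. Pure Appl. Math., 43 (1990), 857--883.
\bibitem{FG} {\sc D. G. de Figueiredo and J.-P. Gossez}, {\em Strict monotonicity of eigenvalues and unique continuation}, Comm. Partial Differential Equations, 17 (1992), 339--346.
\bibitem{GT} {\sc D. Gilbarg and N. S. Trudinger}, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{HK} {\sc G. Hu and A. Kirsch}, {\em Time-harmonic scattering by locally perturbed periodic structures with Dirichlet and Neumann boundary conditions}, arXiv:2402.11230.
\bibitem{HKZ} {\sc G. Hu, A. Kirsch and Y. Zhong}, {\em Limiting absorption principle for time-harmonic acoustic and electromagnetic scattering of plane waves from a bi-periodic inhomogeneous layer}, arXiv:2603.05013.
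\bibitem{HLQZ} {\sc G. Hu, X. Liu, F. Qu and B. Zhang}, {\em Variational approach to scattering by unbounded rough surfaces with Neumann and generalized impedance boundary conditions}, Commun. Math. Sci., 13 (2015), 511--537.
\bibitem{JL} {\sc V. Jak\v si\'c and Y. Last}, {\em Corrugated surfaces and a.c. spectrum}, Rev. Math. Phys., 12 (2000), 1465--1503.
\bibitem{JK} {\sc D. Jerison and C. E. Kenig}, {\em Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math., 121 (1985), 463--494.
\bibitem{KL} {\sc A. Kirsch and A. Lechleiter}, {\em The limiting absorption principle and a radiation condition for the scattering by a periodic layer}, SIAM J. Math. Anal., 50 (2018), 2536--2565.
\bibitem{La} {\sc P. D. Lax}, {\em A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math., 9 (1956), 747--766.
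\bibitem{LR} {\sc A. Lechleiter and S. Ritterbusch}, {\em A variational method for wave scattering from penetrable rough layers}, IMA J. Appl. Math., 75 (2010), 366--391.
\bibitem{LL} {\sc E. H. Lieb and M. Loss}, {\em Analysis}, 2nd ed., Amer. Math. Soc., 2001.
\bibitem{LM} {\sc C. M. Linton and M. McIver}, {\em The existence of Rayleigh--Bloch surface waves}, J. Fluid Mech., 470 (2002), 85--90.
\bibitem{Me} {\sc N. G. Meyers}, {\em An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa, 17 (1963), 189--206.
\bibitem{RV} {\sc M. Rudelson and R. Vershynin}, {\em Smallest singular value of a random rectangular matrix}, Comm. Pure Appl. Math., 62 (2009), 1707--1739.
\bibitem{We} {\sc F. Wegner}, {\em Bounds on the density of states in disordered systems}, Z. Phys. B, 44 (1981), 9--15.
\bibitem{WY} {\sc C. Wu and J. Yang}, {\em Direct and inverse acoustic scattering by global rough surfaces}, arXiv:2406.06129.
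\bibitem{YL} {\sc L. Yuan and Y. Y. Lu}, {\em On the robustness of propagating bound states in the continuum}, arXiv:2608.00411.
\end{thebibliography}
\end{document}
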